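\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\sc Proof:}\quad}
\newcommand{\fim}{\hfill$\rule{2.5mm}{2.5mm}$\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\loc}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\begin{document}

\begin{center}
{\LARGE The Classification of Plane Curves by Periods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{center}
Abstract
\end{center}

We show that a plane branch with $g$ Puiseux pairs, taken together with an equation and an area form, is classified by $g$ period series whose coefficients are free. The same method applies to all reduced plane curves and to degenerate plane vector fields.
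\vspace{3mm}

\noindent{\footnotesize AMS Subject Classification (2020). Primary: 14H20. Secondary: 32S40, 32S65, 37J35.}

\section{Introduction}

This work gives global coordinates for the analytic classification of plane curve singularities endowed with an equation and an area form.

Zariski \cite{Z} asked for a description of the moduli space of an equisingularity class of plane branches, and his examples led him to doubt that a uniform one exists. Hefez and Hernandes \cite{HH} solved the classification problem by cutting the class into strata, according to the values of K\"ahler differentials, and finding a normal form on each stratum. Their solution was extended to several branches in \cite{HR}, and the generic dimension was computed by Genzmer \cite{Ge}.

There is a finer problem, which is the local classification of holomorphic Hamiltonian systems with one degree of freedom. One keeps an equation $f$ of the curve and an area form $\omega$, and classifies the pairs $(f,\omega)$. Its natural invariants are the periods of $\omega/df$ on the vanishing cycles, that is, the derivatives of the action variables. When $f$ is \emph{fixed}, they determine $\omega$ up to changes of coordinates preserving $f$, by the work of Fran\c coise \cite{F}; see \cite{BGK,MV} for the real $A_k$ singularities. When $f$ varies, one has versality theorems \cite{CV,Ga}, and infinitesimal and local Torelli theorems for the periods of all forms together \cite{S,He}.

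We solve this finer problem in every equisingularity class, and no stratification is needed. For a branch with $g$ Puiseux pairs, $g$ convergent series form a complete invariant up to a finite cyclic group of homotheties. Their exponents are read from the semigroup, and their coefficients are arbitrary, apart from the non-vanishing of the first ones (Theorem 2.1). For any reduced curve, once the leading terms on the resolution are fixed, the periods identify the set of classes with an explicit vector space (Theorem 4.2).

The method is to measure the difference between two germs by \emph{times} along the Hamiltonian flow. Times add up, so the non-abelian problem of regluing a resolution becomes exactly linear. This does not require a first integral (Theorem 3.2). The same idea answers the version for vector fields of a problem of Thom: a degenerate vector field with generic principal part is classified by its holonomy together with the transit times (Theorem 6.2).

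Several ingredients come from elsewhere. Moving points along a flow for a variable time is the form of Moser's argument used in \cite{BGK}. Building germs by regluing a resolution goes back to Lins Neto \cite{L}, and the first cohomology of the tangent sheaf of a foliation is Mattei's space of unfoldings \cite{Mat}. The model for our statements is given by the period coordinates of translation surfaces \cite{V}.

\section{Preliminaries}

All germs are complex analytic. A \emph{pair} $(f,\omega)$ consists of a reduced germ $f\in\loc_2=\C\{x,y\}$, singular at the origin, and a germ $\omega$ of nowhere vanishing $2$-form. Two pairs are \emph{isomorphic} if an automorphism of $(\C^2,0)$ takes one to the other. We denote by $F_t$ the Milnor fiber $\{f=t\}$ and by $\eta=\omega/df$ the $1$-form induced on it.

Suppose that $f$ is irreducible, with characteristic exponents $n=\beta_0<\beta_1<\cdots<\beta_g$ and semigroup $\Gamma=\langle v_0,\ldots,v_g\rangle$. Put $e_i=\gcd(\beta_0,\ldots,\beta_i)$ and $n_i=e_{i-1}/e_i$. Recall that $v_0=n$, $v_1=\beta_1$ and $v_{i+1}=n_iv_i+\beta_{i+1}-\beta_i$ (cf. \cite{Z}). For $1\le i\le g$ we set
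\[
m_i=\frac{\beta_i}{e_i},\qquad w_i=\frac{v_i}{e_i},\qquad N_i=n_iv_i,\qquad \nu_i=\frac{\beta_i+n}{e_i}.
\]
With $d_i=(\beta_i-\beta_{i-1})/e_i$, one has for $i\geq2$
\begin{equation}
\nu_i=n_i\nu_{i-1}+d_i,\quad w_i=n_in_{i-1}w_{i-1}+d_i,\quad N_i=n_iN_{i-1}+e_{i-1}d_i .
\end{equation}
Since $\nu_1<n_1w_1$, it follows by induction that $\nu_i<w_i$ for $i\ge2$, and that the ratios $\nu_i/N_i$ increase strictly with $i$.

One can choose coordinates and a parametrization $x=s^n$, $y=\varphi(s)=\sum_{j\ge\beta_1}a_js^j$ such that
\[
f=u_1\prod_{\zeta^n=1}\bigl(y-\varphi(\zeta x^{1/n})\bigr),\qquad \omega=u_2\,dx\wedge dy,\qquad u_1(0)=u_2(0)=1 .
\]
We call such a choice a \emph{presentation}, and we write $b_i=a_{\beta_i}\ne0$. If $\rho^{n^2}=1$, the \emph{homothety} $(x,y,s)\mapsto(\rho^nx,\rho^{-n}y,\rho s)$ gives another presentation of the same pair, with coefficients $\rho^{-j-n}a_j$.

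The \emph{$i$-th chart} is the substitution
\begin{equation}
x=s^{n/e_i},\qquad y=\sum_{j<\beta_i}a_js^{j/e_i}+z\,s^{m_i}.
\end{equation}
Its deck transformations are $(s,z)\mapsto(\varepsilon s,\varepsilon^{-m_i}z)$, with $\varepsilon^{n_i}=1$. Putting $A_i=\prod_{j<i}(n_jb_j^{n_j-1})^{e_j}$, we have in this chart
\begin{equation}
\begin{aligned}
f&=A_i\,s^{N_i}\bigl((z^{n_i}-b_i^{n_i})^{e_i}+O(s)\bigr),\\
\omega&=(n/e_i)\,s^{\nu_i-1}\bigl(1+O(s)\bigr)\,ds\wedge dz .
\end{aligned}
\end{equation}
For small $\sigma\neq0$, let
\begin{equation}
t=A_i\,b_i^{e_{i-1}}\sigma^{N_i},\qquad \xi_1=(s/\sigma)^{n_i},\qquad \xi_2=(z/b_i)(s/\sigma)^{w_i}.
\end{equation}
The functions $\xi_1,\xi_2$ are invariant under the deck transformations. On compact subsets of $\{\xi_1\neq0\}$ we have $f/t=(\xi_2^{n_i}-\xi_1^{w_i})^{e_i}+O(\sigma)$.

Let $C_i$ be the curve $\xi_2^{n_i}-\xi_1^{w_i}=1$. The group $\mu_{w_i}\times\mu_{n_i}$ of pairs of roots of unity acts on it. By Pham \cite{P}, $H_1(C_i,\C)$ is the sum of the characters that are non-trivial on both factors, each taken once, and the translates of one cycle $\delta_i$ generate $H_1(C_i,\mathbb Z)$. We fix such a $\delta_i$, avoiding $\xi_1=0$. It persists as a cycle $\gamma_i(\sigma)$ of $F_t$, and we define the \emph{period series}
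\[
P_i(\sigma)=t\int_{\gamma_i(\sigma)}\frac{\omega}{df},\qquad i=1,\ldots,g.
\]

Let $l=(\nu_i-w_i)/n_i$. Up to a universal constant and a factor $1+O(\sigma)$, the form $\omega$ equals $b_i\sigma^{\nu_i}\xi_1^{l-1}d\xi_1\wedge d\xi_2$. Hence $P_i$ is holomorphic at $0$ and
\begin{equation}
P_i(\sigma)=B_i\,b_i\,\sigma^{\nu_i}+\cdots,
\end{equation}
where $B_i$ depends only on $\Gamma$ and $\delta_i$. We have $l=1$ if $i=1$, and $-w_i<l<0$ otherwise. So $B_i$ is a non-zero multiple of the value of Euler's beta function at $(l/w_i,1/n_i)$. As $l/w_i+1/n_i>0$, we get $B_i\neq0$.

Let $\cP_i$ be the set of convergent series
\[
\sum_{\substack{k\ge\nu_i\\ n_i\nmid k,\ w_i\nmid k}}c_k\sigma^k,\qquad c_{\nu_i}\ne0 .
\]
Our central result is the following.

\begin{theo}[The Period Theorem]
Fix the semigroup $\Gamma$ of a singular plane branch.

{\rm (a)} The period series of any pair with semigroup $\Gamma$ satisfy $P_i\in\cP_i$.

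{\rm (b)} Every element of $\cP_1\times\cdots\times\cP_g$ is obtained in this way.

{\rm (c)} Two such pairs, with series $P_i$ and $P'_i$, are isomorphic if and only if there is $\rho\in\C$ with $\rho^{n^2}=1$ and $P_i(\sigma)=P_i'(\rho^{e_i}\sigma)$ for all $i$.
\end{theo}

The proof occupies the next three sections, the first two of which are carried out in greater generality.

\section{Marked Vector Fields and their Cocycles}

Let $C$ be a reduced germ of plane curve, neither smooth nor a node. In its minimal embedded resolution, contract every exceptional curve that meets the rest of the total transform in at most two points. We get a normal surface $\pi:S\to(\C^2,0)$, with exceptional divisor $E=\bigcup E_i$ and reduced total transform $D$.

Near each point of $E$, the surface is the quotient of a chart $(\C^2,0)$ by a cyclic diagonal group acting freely off the origin. In the chart, $D$ is $\{x=0\}$ or $\{xy=0\}$, with $\{x=0\}\subset E$. In the second case the point is a \emph{corner}. The orbifold Euler characteristic $\chi_i$ of $E_i$ minus its corners is negative. Indeed, $E_i$ has at least three special points, at most two of them are not corners, and these have coprime orders.

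A vector field $X$ on $(\C^2,0)$ is \emph{adapted} to $C$ if in every chart $X=x^py^{p'}Z$, where the divisor of $x^py^{p'}$ is supported on $E$, and
\[
\begin{array}{lll}
Z=a\,x\partial_x+b\,y\partial_y, & a(0)b(0)\ne0, & \hbox{at a corner},\\
Z=a\,x\partial_x+b\,\partial_y, & b(0)\neq0, & \hbox{elsewhere}.
\end{array}
\]
This is the familiar situation of a non-dicritical generalized curve with separatrix set $C$ (cf. \cite{CLS}).

Let $\Delta=\sum p_iE_i$ be the divisor of $X$ on $S$. Along $E_i$, the field $Z$ generates the tangent bundle with logarithmic zeros at the corners. Therefore
\begin{equation}
\Delta\cdot E_i=\chi_i<0 .
\end{equation}
Since the intersection form is negative definite, all the $p_i$ are positive.

We consider the following sheaves of germs along $E$:
\[
\cJ=\loc_S(-E),\qquad \cS=\loc_S(\Delta-E).
\]
The local forms show that $X(\cS)\subset\cJ$. We denote by $\eta$ the \emph{time form}, defined along the leaves by $\eta(X)=1$. Covers of $E$ will be refined, and neighborhoods shrunk, without mention.

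\begin{lem}
For a germ $\tau$ of $\cS$, the formula $\Psi_\tau(q)=\exp(\tau(q)X)(q)$ defines a germ of automorphism of $S$. It fixes $E$ pointwise and multiplies the local equations of the components of $D$ by units equal to $1$ on $E$. It determines $\tau$, and $\Psi_\tau^*\eta=(1+X\tau)\eta$.
\end{lem}
\pf We work in a chart, where $J$ denotes the ideal of $E$. For $w\in J$, the map $q\mapsto\exp(w(q)Z)(q)$ acts on $E$ and on the equations of $D$ as stated, because $Z$ is tangent to $D$. It determines $w$, because $Z\ne0$ at the general point of $E$. The time that $X$ takes to travel the same path is
\[
\int_0^{w}(x^{-p}y^{-p'})\circ\exp(rZ)\,dr=x^{-p}y^{-p'}\,w\,H(x,y,w),
\]
with $H$ holomorphic and $H(x,y,0)=1$. By the implicit function theorem, this is a bijection from $J$ onto $x^{-p}y^{-p'}J$, whose invariant elements form the stalk of $\cS$. Invariant times give equivariant maps. The last formula says that $\Psi_\tau^*\eta=\eta+d\tau$ along the leaves. \fim

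We call $\Psi_\tau$ a \emph{shift}. Let $X'$ be adapted to a curve $C'$, with corresponding $S',E',D',\eta'$. A \emph{marking} of $X'$ by $X$ is a family of open embeddings $\phi_\alpha:U_\alpha\to S'$, where the $U_\alpha$ cover $E$, with the following properties:
\smallskip

\noindent{\bf M1)} they match $D$ with $D'$, and together induce a bijection $E\to E'$;

\noindent{\bf M2)} $\phi_\alpha^*X'=X/(1+g_\alpha)$, where $g_\alpha$ is a section of $\cJ$;

\noindent{\bf M3)} on overlaps, $\phi_\beta$ is $\phi_\alpha$ followed by a shift of $X'$.
\smallskip

\noindent Thus a marking identifies the transverse structures and the leading terms of the two fields. Two marked fields are \emph{equivalent} if some conjugacy between them carries one marking to the other, up to shifts.

Write $\phi_\beta(q)=\exp(\tau_{\alpha\beta}(q)X')(\phi_\alpha(q))$. The $\tau_{\alpha\beta}$ are sections of $\cS$, and by Lemma 3.1
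\begin{equation}
\tau_{\alpha\beta}+\tau_{\beta\gamma}=\tau_{\alpha\gamma},\qquad X\tau_{\alpha\beta}=g_\beta-g_\alpha .
\end{equation}
Let $M(X)$ be the vector space of solutions of (3.2), modulo those of the form $g_\alpha=Xk_\alpha$, $\tau_{\alpha\beta}=k_\beta-k_\alpha$, with $k_\alpha$ in $\cS$. It is the first hypercohomology group of the complex $X:\cS\to\cJ$.

\begin{theo}[The Linearization Theorem]
The cocycle $(g_\alpha,\tau_{\alpha\beta})$ defines a bijection from the set of equivalence classes of vector fields marked by $X$ onto $M(X)$.
\end{theo}
\pf Following each $\phi_\alpha$ by the shift of time $k_\alpha\circ\phi_\alpha^{-1}$ adds to the cocycle the coboundary of $(k_\alpha)$. So the map is well defined, and two marked fields $(X',\phi')$ and $(X'',\phi'')$ with the same class may be assumed to have the same cocycle. Then $\Phi_\alpha=\phi''_\alpha\circ(\phi'_\alpha)^{-1}$ conjugates $X'$ to $X''$, whence
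\[
\Phi_\alpha(\phi'_\beta(q))=\exp(\tau_{\alpha\beta}(q)X'')(\phi''_\alpha(q))=\phi''_\beta(q).
\]
The $\Phi_\alpha$ therefore glue to an isomorphism between neighborhoods of $E'$ and $E''$. It descends to $(\C^2,0)$ by Hartogs' theorem.

Conversely, given a solution of (3.2), put $X_\alpha=X/(1+g_\alpha)$ and $G_{\alpha\beta}(q)=\exp(\tau_{\alpha\beta}(q)X_\alpha)(q)$. By Lemma 3.1, $G_{\alpha\beta}^*X_\alpha=X_\beta$. Hence
\[
G_{\alpha\beta}(G_{\beta\gamma}(q))=\exp(\tau_{\beta\gamma}(q)X_\alpha)(G_{\alpha\beta}(q))=G_{\alpha\gamma}(q).
\]
So we may glue the $U_\alpha$ into a germ of surface $S'$ along $E$, with a divisor $D'$ and a vector field $X'$. Shifts act trivially on $E$ and on the normal bundles of its components. Thus the minimal resolution of $S'$ has the same weighted dual graph as that of $S$, and $E$ contracts to a smooth point. The field $X'$ extends to this point by Hartogs' theorem. It is marked by the inclusions of the $U_\alpha$, with the given cocycle. \fim

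The next result shows that a class in $M(X)$ is already determined on the punctured neighborhood of the origin.

\begin{prop}
Let $k_\alpha$ be holomorphic functions on $U_\alpha\setminus E$ whose differences $k_\beta-k_\alpha$ are sections of $\cS$. Then the $k_\alpha$ are sections of $\cS$.
\end{prop}
\pf The $\loc_2$-module $H^1(E,\cS)$ has finite length, so it is killed by some $h\neq0$. Thus $h(k_\beta-k_\alpha)=l_\beta-l_\alpha$, with $l_\alpha$ in $\cS$. The functions $hk_\alpha-l_\alpha$ glue on a punctured neighborhood of the origin and extend to it. Hence the $k_\alpha$ are meromorphic.

Let $W\geq0$ be the least divisor supported on $E$ such that all $k_\alpha$ are sections of $\loc_S(\Delta+W)$. Their restrictions to $E_i$ glue to a holomorphic section of an orbifold line bundle of degree $\chi_i+W\cdot E_i$, by (3.1). If $W\ne0$, then $W^2<0$, so $W\cdot E_i<0$ for some $E_i$ in the support of $W$. On this $E_i$ the degree is negative, while the section is non-zero by the minimality of $W$. This is impossible, so $W=0$. Now all the degrees are negative and all the sections vanish, which is the assertion. \fim

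\section{Periods of Reduced Curves}

Let $(f,\omega)$ be a pair such that $C=\{f=0\}$ is not a node. Let $X$ be its Hamiltonian field, whose time form is $\eta=\omega/df$. In suitable charts,
\[
f=x^Ny^{N'},\qquad \omega=u\,x^{\nu-1}y^{\nu'-1}dx\wedge dy,
\]
with $u$ a unit. Here $(N',\nu')=(0,1)$ away from the corners, and $(N',\nu')=(1,1)$ if $\{y=0\}$ is a strict transform. Then
\[
X=u^{-1}x^{N-\nu}y^{N'-\nu'}(N\,y\partial_y-N'x\partial_x).
\]
So $X$ is adapted to $C$, with $p_i=N_i-\nu_i$, where $N_i$ and $\nu_i-1$ are the orders of $f$ and $\omega$ along $E_i$. In particular,
\[
0<\lambda_i:=\nu_i/N_i<1 .
\]

The shifts are the maps $(x,y+w)$ away from the corners, and the maps $(xe^{-N'w},ye^{Nw})$ at the corners, with $w$ vanishing on $E$. They are exactly the germs that preserve $f$ and are the identity \emph{to first order}, in the sense of Lemma 3.1.

A field marked by $X$ is the Hamiltonian field of the pair $(f',\omega')$ defined by $\phi_\alpha^*f'=f$ and $\phi_\alpha^*\omega'=(1+g_\alpha)\omega$. So we may speak of \emph{marked pairs}. By the description of the shifts, a marking is a family of local isomorphisms that preserve $f$, preserve $\omega$ to first order, and agree with each other to first order.

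Let $(\psi_\beta)$ be a partition of unity, and put $T_\alpha=\sum_\beta\psi_\beta\tau_{\alpha\beta}$. The maps $q\mapsto\exp(T_\alpha(q)X')(\phi_\alpha(q))$ glue to a map $h:F_t\to F'_t$, by which we transport cycles. The \emph{periods} of the marked pair are the classes $h^*[\eta']\in H^1(F_t,\C)$. One has $h^*\eta'-\eta=g_\alpha\eta+dT_\alpha$.

From now on the $U_\alpha$ are small boxes centered on $E$. We take the boxes at corners and quotient points pairwise disjoint, and the other boxes away from these points. A horizontal family of cycles $\gamma_t\subset F_t$ may be cut into arcs, each lying in one box, with ends on fixed discs transverse to $E$. Then
\begin{equation}
\int_{h(\gamma_t)}\eta'-\int_{\gamma_t}\eta=\sum_{\rm arcs}\int g_\alpha\eta+\sum_q\tau_{\alpha\beta}(q),
\end{equation}
where $q$ runs over the points at which the cycle passes from a box $U_\alpha$ to a box $U_\beta$. This is linear in the cocycle.

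For $c\in\mathbb R$, let $E^c$ be the union of the $E_i$ with $\lambda_i\ge c$. A cycle \emph{lies over} $E^c$ if the boxes and discs above can be taken centered on $E^c$.

Let $\mathcal G$ be the space of germs of single valued holomorphic sections of moderate growth of the bundle $t\mapsto H^1(F_t,\C)$. By \cite{B,Mal}, these are exactly the classes $[g\eta]$ with $g\in\loc_2[1/f]$. Let $\cL\subset\mathcal G$ be the subspace of those $\kappa$ such that
\[
\langle \kappa,\gamma_t\rangle=o(|t|^{c-1})
\]
along rays, for every $c$ and every horizontal family $\gamma_t$ lying over $E^c$.

Let $\cK$ be the sheaf of first integrals of $X$ that are meromorphic with poles on $D$. Its germs are convergent series in those powers $f^r$ that are single valued. Let $L_r\subset\cK$ be the sheaf of constant multiples of $f^r$. At a point of a strict transform only integral $r$ occur. Since $0<\lambda_i<1$, it follows that at every point a non-zero germ of $L_r$ lies in $\cS$ if and only if the point is not on $E^{r+1}$. Thus
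\begin{equation}
\cK/(\cK\cap\cS)=\bigoplus_r L_r|_{E^{r+1}} .
\end{equation}

\begin{lem}
Let $g$ be a meromorphic germ with poles on $D$. Along the fibers of $f$ one has $g\eta=dk+R\,dy/y$, where $k$ is meromorphic with poles on $D$ and $R\in\cK$. Away from the corners $R=0$. If $g\in\cJ$, one may take $k$ and $R$ in $\cS$.
\end{lem}
\pf Away from the corners, $g\eta=N^{-1}gu\,x^{\nu-N}dy$, and we integrate in $y$. At a corner, $g\eta=G\,dy/y$, where $G=\sum G_{ab}x^ay^b$ belongs to $\cS$ exactly when $g\in\cJ$. Along the fibers, $N\,d(x^ay^b)=(Nb-N'a)x^ay^b\,dy/y$. So we take
\[
k=\sum_{Nb\ne N'a}\frac{N\,G_{ab}}{Nb-N'a}\,x^ay^b,\qquad R=\sum_{Nb=N'a}G_{ab}\,x^ay^b .
\]
Both series converge, and involve only monomials of $G$. \fim

At a corner the local fiber is a union of annuli. The period of $g\eta$ around each annulus is a non-zero constant times the value of $R$ on it.

\begin{theo}
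Two pairs marked by $(f,\omega)$ are equivalent if and only if they have the same periods. The periods that occur are exactly the elements of $[\eta]+\cL$.
\end{theo}
\pf By Theorem 3.2, we must show that (4.1) defines an isomorphism $M(X)\to\cL$.
\smallskip

\emph{The image lies in $\cL$.} Let $\gamma_t$ lie over $E^c$, and apply Lemma 4.1 to each $g_\alpha$. The right side of (4.1) becomes a sum of terms of two kinds. The first are values of sections of $\cS$ on discs transverse to $E^c$. The second are products $R\int dy/y$, where $R\in\cK\cap\cS$ is a germ at a point of $E^c$ and the integral is $O(|\log|t||)$. All of them are $O(|t|^{c-1+\epsilon})$, for some $\epsilon>0$.
\smallskip

\emph{Injectivity.} Suppose that (4.1) vanishes for all cycles. The annuli give $R=0$ at every corner. After subtracting a coboundary, we may therefore assume that $g_\alpha=0$, so that the $\tau_{\alpha\beta}$ lie in $\cK\cap\cS$.

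For each $t$ we then have $\tau_{\alpha\beta}=k_\beta-k_\alpha$, with $k_\alpha$ locally constant on $U_\alpha\cap F_t$. The fiber $F_t$ is connected, and so is its part in a box centered on a strict transform. Hence the $k_\alpha$ are unique if we require them to vanish on one such box. Each value of $k_\alpha$ is a sum of a bounded number of values of the $\tau_{\beta\gamma}$. So $k_\alpha$ is holomorphic off $D$ and is $o(|f|^{-1})$. It is thus a section of $\cK$ with exponents $r>-1$, and has no pole along the strict transforms. By Proposition 3.3 it lies in $\cS$, and the class is zero.
\smallskip

\emph{Surjectivity.} Let $[g\eta]\in\cL$, and apply Lemma 4.1 to $g$ in each box. The cycles around the annuli of a corner lie over each $E_i$ through that corner. So the definition of $\cL$ gives $R\in\cS$. We obtain
\[
g=Xk_\alpha+g_\alpha,\qquad g_\alpha\in\cJ,
\]
with $k_\alpha$ meromorphic. On overlaps $X(k_\alpha-k_\beta)=g_\beta-g_\alpha$, so $k_\alpha-k_\beta$ is a section of $\cS+\cK$, again by Lemma 4.1. By (4.2), its class modulo $\cS$ is a finite sum of cocycles $\ell^{\,r}_{\alpha\beta}$ with values in $L_r|_{E^{r+1}}$.

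If $\gamma_t$ lies over $E^{r+1}$, the estimates of the first step give
\[
\int_{\gamma_t}g\eta=\sum_{r'\le r}\ \sum_q\ell^{\,r'}_{\alpha\beta}(q)+o(|t|^r).
\]
The inner sums are constant multiples of $t^{r'}$, and the left side is $o(|t|^r)$. So they vanish. Hence, on the part of $F_t$ over $E^{r+1}$, the cocycle $\ell^{\,r}$ is the coboundary of a family of locally constant functions on the sets $U_\alpha\cap F_t$. The monodromy permutes the components of each of these sets cyclically, and the sections of $L_r$ form one of its eigenspaces. Projecting to this eigenspace, we get $\ell^{\,r}_{\alpha\beta}=\ell^{\,r}_\alpha-\ell^{\,r}_\beta$, with $\ell^{\,r}_\alpha$ in $L_r$. We put $\ell^{\,r}_\alpha=0$ on the boxes not centered on $E^{r+1}$.

Replacing $k_\alpha$ by $k_\alpha-\sum_r\ell^{\,r}_\alpha$ does not change $g_\alpha$, and makes $\tau_{\alpha\beta}=k_\alpha-k_\beta$ a section of $\cS$. Then $(g_\alpha,\tau_{\alpha\beta})$ satisfies (3.2), and the right side of (4.1) is $\int_{\gamma_t}g\eta$. \fim

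\section{Passage from Reduced Curves to Branches}

We return to the notation of Section 2. Now $S$ is obtained by $g$ weighted blow-ups, and $E$ is a chain $E_1,\ldots,E_g$. The component $E_i$ is $\{s=0\}$ in the $i$-th chart. Its special points are $z=0$, $z^{n_i}=b_i^{n_i}$ and $z=\infty$. By (2.3), the two meanings of $N_i$ and $\nu_i$ agree.

It remains to make $\cL$ explicit and to remove the markings.

\begin{lem}
The map $\kappa\mapsto\bigl(t\langle\kappa,\gamma_i(\sigma)\rangle\bigr)_{1\le i\le g}$ identifies $\mathcal G$ with the space of $g$-tuples of convergent Laurent series with finite polar part, the $i$-th of which has no exponent divisible by $n_i$ or by $w_i$. The subspace $\cL$ consists of the tuples whose $i$-th series has order greater than $\nu_i$, for all $i$.
\end{lem}
\pf We use the classical decomposition of the Milnor fiber \cite{A}, which can be read from (2.4). The part of $F_t$ over $E_i$ consists of $e_i$ copies of $C_i$, with small discs around the points $\xi_1=0$ removed. The holes are filled by the components of the part over $E_1\cup\cdots\cup E_{i-1}$, or by discs if $i=1$. Each filling has a connected boundary. So $H_1(F_t)$ is the direct sum of the groups $H_1(C_i)^{e_i}$.

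For fixed $t$, the group $\mu_{N_i}$ acts on the choices of $\sigma$. It permutes the $e_i$ copies transitively, and the stabilizer $\mu_{n_iw_i}$ acts on $C_i$ as $\mu_{w_i}\times\mu_{n_i}$. By Pham's description, the sum
\[
\sum_{\zeta^{N_i}=1}\zeta^{-k}\gamma_i(\zeta\sigma)
\]
vanishes in homology if $n_i\mid k$ or $w_i\mid k$, and the remaining sums form a basis of $H_1(F_t,\C)$. This gives the first assertion.

Since $\lambda_1<\cdots<\lambda_g$, we have $E^{\lambda_i}=E_i\cup\cdots\cup E_g$. The classes of the cycles over this set are spanned by the $\gamma_j(\sigma)$ with $j\geq i$. As $|t|^{\lambda_i}$ is proportional to $|\sigma|^{\nu_i}$, the second assertion follows. \fim

Given presentations of two pairs, we call a marking \emph{standard} if $b'_i=b_i$ for all $i$, and the marking is the identity to first order in each chart (2.2). It is then within $O(\sigma)$ of the identity in the coordinates $\xi_1,\xi_2$. So it transports $\gamma_i(\sigma)$ to $\gamma'_i(\sigma)$.

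\begin{lem}
{\rm (i)} If $b_i'=b_i$ for all $i$, there is a standard marking.

{\rm (ii)} Every marking becomes standard after a homothety of the presentation of $(f',\omega')$.
\end{lem}
\pf (i) Denote by $(s_i,z_i)$ the coordinates of the $i$-th chart. At the point $z_i=\infty$ of $E_i$ there is a chart $(x_1,y_1)$ given by
\[
s_{i-1}=x_1y_1^{n_i},\qquad y=\sum_{j<\beta_i}a_js_{i-1}^{j/e_{i-1}}+s_{i-1}^{m_{i-1}}y_1^{d_i},
\]
where for $i=1$ we put $s_0=x$, $m_0=0$ and $d_1=m_1$. Its transition to the $i$-th chart does not depend on $\varphi$. For $i\geq 2$, its transition to the previous chart is $z_{i-1}=b_{i-1}+y_1^{d_i}+O(s_{i-1})$. Likewise, at the strict transform we have the coordinates $s_g$ and $(y-\varphi(s_g))/s_g^{\beta_g}=z_g-b_g+O(s_g)$.

Hence the maps $S\to S'$ given by the identity in these charts agree to first order. By (2.3), they pull back $f'$ and $\omega'$ to $f$ and $\omega$, up to units equal to $1$ on $E$. Multiplying one local coordinate by a root of the first unit, we make them preserve $f$.

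(ii) A marking takes each special point of $E_i$ to the corresponding point of $E'_i$, and identifies the normal bundles. So, to first order, it reads $(s,z)\mapsto(r_is,r'_iz)$ in the $i$-th chart, for some constants $r_i,r_i'$.

Let $q_0=x$. For $1\le j\le g$, let $q_j$ be the Weierstrass polynomial of the branch obtained by truncating $\varphi$ before $s^{\beta_j}$, so that $q_1=y$. In the $i$-th chart the leading term of $q_j$ is a constant times $s^{v_j/e_i}$ if $j<i$, and a constant times $s^{w_i}z$ if $j=i$. These constants depend only on $b_1,\ldots,b_{i-1}$. The strict transform of $\{q_j=0\}$ meets $E$ only at the point $z=0$ of $E_j$, or at the point $z=\infty$ of $E_1$ if $j=0$. Therefore the quotients $\phi_\alpha^*q'_j/q_j$ restrict to a function on $E$ without zeros or poles, which is a constant $c_j$.

The leading terms of $f$ and $\omega$ along $E_1$ give $c_1^n=1$ and $c_0c_1=1$. After a homothety, $c_0=c_1=1$. This says that $(r_1,r'_1)$ is a deck transformation, so the marking is the identity to first order along $E_1$. It follows that $b_1'^{\,n_1}=b_1^{n_1}$. Comparing leading terms along $E_1$, we get $c_j=1$ for all $j$. A homothety with $\rho^n=1$ only replaces $\varphi'$ by a conjugate, and we use it to obtain $b'_1=b_1$.

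Suppose that $b'_j=b_j$ for $j<i$. The equalities $c_j=1$ give $r_i^{v_j/e_i}=1$ for $j<i$, and $r_i^{w_i}r_i'=1$. The greatest common divisor of these $v_j/e_i$ is $n_i$, and $w_i\equiv m_i \pmod{n_i}$. So $(r_i,r'_i)$ is a deck transformation, and $b_i'^{\,n_i}=b_i^{n_i}$. A homothety with $\rho^{e_{i-1}}=1$ leaves the first $i$ charts unchanged, and we choose it so that $b'_i=b_i$. \fim

\noindent{\sc Proof of Theorem 2.1:}\quad Part (a) follows from (2.5) and Lemma 5.1.

Given an element of $\cP_1\times\cdots\times\cP_g$, define the $b_i$ by (2.5), and take any pair $(f,\omega)$ with these characteristic coefficients. By Lemma 5.1, the given series differ from those of $(f,\omega)$ by an element of $\cL$. Theorem 4.2 provides a marked pair with the corresponding periods. By Lemma 5.2 (ii), it has a presentation in which the marking is standard, and then its period series are the given ones. This proves (b).

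A homothety multiplies $s_i$ by $\rho^{e_i}$ and preserves $z_i/b_i$. By (2.4), it changes the series as in (c). If $P_i=P'_i$ for all $i$, then $b_i=b'_i$, and there is a standard marking. By Lemma 5.1 its periods are $[\eta]$, so the pairs are isomorphic by Theorem 4.2. Conversely, an isomorphism is a marking that preserves periods. After a homothety it is standard, and then $P_i=P'_i$. \fim

\section{Zariski's Problem and Thom's Problem}

For one Puiseux pair, the presentation can be forgotten altogether.

\begin{cor}
The isomorphism classes of pairs with semigroup $\langle n,m\rangle$ correspond bijectively, through the single period $\int_{\gamma_1}\omega/df$, to the germs of multivalued functions
\[
\sum_{\substack{k\ge n+m\\ n\nmid k,\ m\nmid k}}c_k\,t^{\frac{k}{nm}-1},\qquad c_{n+m}\neq0 .
\]
\end{cor}
\pf Here $t=b_1^n\sigma^{nm}$. By (2.5), the leading coefficient of the period is $B_1b_1^{-n/m}$, so all these functions occur. Two pairs give the same function exactly when $P_1(\sigma)=P_1'(\rho\sigma)$ and $b_1^n=b_1'^{\,n}\rho^{nm}$, for some $\rho\in\C^*$. The first condition gives $b_1=b_1'\rho^{n+m}$, and the second then becomes $\rho^{n^2}=1$. \fim

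Zariski's moduli space is the quotient of $\cP_1\times\cdots\times\cP_g$ obtained by multiplying $f$ and $\omega$ by units. We do not claim a uniform description of this quotient. Theorem 2.1 shows that the stratification of \cite{HH} is needed only at this last step, when the equation and the area form are forgotten.
\medskip

We now turn to vector fields without first integrals. Thom asked whether a germ of foliation is determined by its separatrices and its holonomy. Mattei's unfoldings \cite{Mat} show that it is not, and supplementary invariants for the foliation were found in \cite{ORV,Tr}. For the vector field itself, it is enough to add the transit times. Invariants of this kind were used for saddle-nodes by Teyssier \cite{Te}.

Let $X_m$ be a homogeneous field of degree $m\ge2$ with exactly $m+1$ invariant lines. Let $E$ be the exceptional line of one blow-up, and let $E^\circ$ be the complement of the $m+1$ singular points on it. At each of them, in the coordinates of the blow-up,
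\[
X_m=x^{m-1}\bigl(a(y)\,x\partial_x+b(y)\,y\partial_y\bigr),\qquad b(0)\neq0 .
\]
We call $\mu=a(0)/b(0)$ an \emph{index} of $X_m$.

Let $X=X_m+\cdots$ be a germ with principal part $X_m$. A \emph{flow chart} at a point of $E^\circ$ is a pair of functions with $X\xi=0$ and $X\theta=1$, such that $(\xi,\xi^{m-1}\theta)$ are holomorphic coordinates and $E=\{\xi=0\}$. Flow charts exist by the flow box theorem, and their leading terms along $E$ form a flow chart of $X_m$. Two of them differ by a unique element of the group
\[
\G=\bigl\{(\xi,\theta)\mapsto(h(\xi),\theta+T(\xi));\ h\in{\rm Diff}(\C,0),\ T\in\xi^{1-m}\C\{\xi\}\bigr\}.
\]
They have the same leading terms exactly when this element is in the normal subgroup $\G_1$ defined by $h'(0)=1$ and $T\in\xi^{2-m}\C\{\xi\}$.

Continuing a flow chart along loops gives a representation $\Theta_X:\pi_1(E^\circ)\to\G$, the \emph{timed holonomy}. Its first component is the usual holonomy, and the second records the transit times. We fix the leading terms of the initial chart. Then $\Theta_X$ is well defined up to conjugation by $\G_1$, and it is congruent to $\Theta_{X_m}$ modulo $\G_1$.

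\begin{theo}
{\rm (a)} Suppose that no index of $X_m$ is rational. Two germs with principal part $X_m$ are conjugate by a map tangent to the identity if and only if their timed holonomies are conjugate under $\G_1$.

{\rm (b)} Suppose that no index is real. Then every representation congruent to $\Theta_{X_m}$ modulo $\G_1$ is the timed holonomy of such a germ.
\end{theo}
\pf (a) A conjugacy tangent to the identity takes flow charts to flow charts with the same leading terms. This proves necessity.

Conversely, choose flow charts for $X$ and $X'$ with the same leading terms and the same monodromy. Equating their continuations, we get a conjugacy $\Phi$ near $E^\circ$, which is the identity to first order. Near a singular point, write $\Phi={\rm Id}+\sum_{j\ge1}V_j$, with
\[
V_j=x^{j+1}a_j(y)\,\partial_x+x^jb_j(y)\,\partial_y ,
\]
where $a_j,b_j$ are holomorphic on a punctured disc. We show by induction that they are holomorphic at $0$.

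The equation $D\Phi\cdot X=X'\circ\Phi$ expresses $[X_m,V_j]$ in terms of $X$, $X'$ and $V_1,\ldots,V_{j-1}$. So this bracket is holomorphic. It is a linear differential system for $(a_j,b_j/y)$ with a regular singular point, whence $V_j$ is meromorphic. Put $Z=\mu x\partial_x+y\partial_y$. The lowest term of $X_m$ in $y$ is $b(0)x^{m-1}Z$, and
\[
\begin{aligned}
{}[x^{m-1}Z,\ x^jy^kZ]&=x^{j+m-1}y^k\,\bigl(k+(j-m+1)\mu\bigr)Z,\\
[x^{m-1}Z,\ x^jy^k\,x\partial_x]&=x^{j+m-1}y^k\,\bigl((k+j\mu)\,x\partial_x-(m-1)Z\bigr).
\end{aligned}
\]
For $k<0$ this triangular operator is invertible, because $\mu\notin\mathbb Q$. For $k=-1$ it takes the holomorphic field $x^j\partial_y$ to a non-zero multiple of $x^{j+m-1}\partial_y$. So a lowest non-holomorphic term of $V_j$ would give a non-holomorphic term of the bracket, and there is none.

Thus the Laurent expansion of $\Phi$, on the product of a disc in $x$ and an annulus in $y$, has no negative powers. Hence $\Phi$ extends to a neighborhood of $E$ and descends to $(\C^2,0)$.

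(b) Cover $E^\circ$ by flow charts of $X_m$, and reglue them according to the given representation. The transition maps are unchanged to first order. We get a field with leading term $X_m$ near $E^\circ$, with the prescribed timed holonomy.

Around a singular point, the monodromy $(h,T)$ has a multiplier $h'(0)$ of modulus different from $1$. We linearize $h$ by Koenigs' theorem, and then remove terms of $T$ by solving $k(h(\xi))-k(\xi)=T(\xi)$ coefficientwise. This conjugates $(h,T)$ under $\G_1$ to $(h'(0)\xi,\ c\,\xi^{1-m}+R)$, where $c$ is determined by $X_m$ and $R\in\C$.

The time form of $X_m/(1+R'x^{m-1})$ is that of $X_m$ plus $R'dy/(y\,b(y))$. So, for a suitable constant $R'$, this field has the same local monodromy. As in (a), the two fields are then conjugate over a punctured disc by a map which is the identity to first order. We use these maps to glue in neighborhoods of the singular points. The resulting surface contains $E$ with its original normal bundle. Contracting $E$, we get a germ with principal part $X_m$ and the given timed holonomy. \fim

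\section{Some examples}

The first example locates a classical invariant among the periods. The second shows that the leading terms on the resolution cannot be left out of the classification.

\begin{example}
Let $\Gamma=\langle3,7\rangle$. The pairs are classified by the series
\[
P_1=c_{10}\sigma^{10}+c_{11}\sigma^{11}+c_{13}\sigma^{13}+c_{16}\sigma^{16}+c_{17}\sigma^{17}+\cdots,\qquad c_{10}\neq0,
\]
modulo the ninth roots of unity. The curve is equivalent to $(s^3,s^7)$ if $c_{11}=0$, and to $(s^3,s^7+s^8)$ otherwise.
\end{example}

Indeed, the units $u_1,u_2$ are $1+O(\sigma^3)$ on $\gamma_1(\sigma)$, and $a_j$ first contributes to $P_1$ in degree $j+3$. So $c_{11}$ is a constant multiple of $a_8$. The constant is not zero, by Theorem 2.1 (b). The two analytic types in this class are distinguished by the vanishing of $a_8$ (cf. \cite{Z}).

\begin{example}
Let $\Gamma=\langle4,10,21\rangle$. There are six mutually non-isomorphic pairs whose periods, as functions of $t$, are the same.
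\end{example}

Here $(\beta_0,\beta_1,\beta_2)=(4,10,11)$, and the numerical data are:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$i$ & $e_i$ & $n_i$ & $w_i$ & $\nu_i$ & $t$\\ \hline
$1$ & $2$ & $2$ & $5$ & $7$ & $b_1^4\,\sigma^{20}$\\ \hline
$2$ & $1$ & $2$ & $21$ & $15$ & $4b_1^2b_2^2\,\sigma^{42}$\\ \hline
\end{tabular}
\end{center}
\smallskip

Take $P_1=\sigma^7$ and $P_2=\sigma^{15}+\sigma^{17}$. For $\varepsilon^{12}=1$, Theorem 2.1 gives a pair with series $P_1(\sigma)$ and $P_2(\varepsilon\sigma)$. Its second characteristic coefficient is $\varepsilon^{15}b_2$, and $\varepsilon^{30}=\varepsilon^{42}$. So its cycle $\gamma'_2(\sigma)$ lies over the same $t$ as $\gamma_2(\varepsilon\sigma)$, and has the same period. Together with $\gamma_1'(\sigma)\mapsto\gamma_1(\sigma)$, this defines an isomorphism of the integral homology bundles that preserves the intersection form and all periods.

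On the other hand, $\rho^{16}=1$ and $P_1(\rho^2\sigma)=P_1(\sigma)$ force $\rho=\pm1$. So two values of $\varepsilon$ give isomorphic pairs only if they agree up to sign. Thus the action variables alone are a complete invariant for one Puiseux pair, by Corollary 6.1, but not in general for two.

\end{document}
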